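\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\hb}{\hat\beta}

\title{A short proof of the rate consistency of group Lasso selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the covariates of a linear model form groups and the design satisfies a sparse Riesz condition, a theorem of Wei and Huang (2010) bounds the number of groups selected by the group Lasso, the error of the selected model and the size of the important coefficients that it misses. We give a short, self-contained proof of this theorem under its original hypotheses and with its original constants. All three bounds follow from two elementary inequalities and the completion of one square. The noise enters only through a union bound over the columns of the design. The proof also shows that the penalty level need not grow with the rank in the sparse Riesz condition.
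\end{abstract}

\section{Introduction}

Let a response vector $Y\in\mathbb R^n$ depend on $p$ groups of covariates through
\[
Y=\sum_{k=1}^p X_k\beta_k+\varepsilon=X\beta+\varepsilon ,
\]
where $X_k$ is a fixed $n\times d_k$ matrix, $\beta_k\in\mathbb R^{d_k}$ and $\varepsilon$ is the noise. The group Lasso (Yuan and Lin (2006)) penalizes the Euclidean norms of the $\beta_k$, so that each group is kept or discarded as a whole. The main theorem of Wei and Huang (2010), their Theorem 2.1, says that the selected model has dimension of the right order and small bias, even when $p\gg n$ and many small coefficients are non-zero. It extends a theorem of Zhang and Huang (2008) for the Lasso, and it underlies the use of the group Lasso as the initial estimator for the adaptive group Lasso.

The difficulty is that the sparse Riesz condition concerns only small sets of groups. It cannot be applied to the selected model until that model is known to be small. The argument of Zhang and Huang (2008), which Wei and Huang adapt and present as a sketch, inverts the Gram matrix of the selected model. It then has to keep that model small along the solution path, and to control the noise uniformly over models and subgradients. For individual variables, the dimension bound was later refined by Zhang (2010), Huang and Zhang (2012) and Bellec and Zhang (2022).

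A second line of work bounds the prediction error first. Bickel, Ritov and Tsybakov (2009, Lemma 4.1) derived restricted eigenvalue conditions from sparse eigenvalues, using the block decomposition employed by Cand\`es and Tao (2007). Under such a condition and exact sparsity, Lounici, Pontil, van de Geer and Tsybakov (2011) bounded the number of selected groups in terms of the largest eigenvalue of the whole Gram matrix. For the Lasso, van de Geer, B\"uhlmann and Zhou (2011) and Belloni and Chernozhukov (2013) obtained bounds that use a sparse eigenvalue instead. Closest in method to this article, Foucart, Tadmor and Zhong (2023) bounded the support of the Lasso under the restricted isometry property by way of a robust null space inequality. These results give bounds of the right order but, as stated, they do not contain the theorem of Wei and Huang with its rank condition and constants.

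In this article, we prove that theorem in full by a direct argument. The tools are standard ones from the second line of work: the basic inequality, the block decomposition, and counting selected groups through the Karush--Kuhn--Tucker (KKT) conditions. Our contribution is the way they are combined. The penalty paid by the estimator on the unimportant groups appears on opposite sides of the first two inequalities, and completing one square eliminates it. A single quantity $\Delta$ then governs the rank condition and all three conclusions. We need no solution path, matrix inverse or maximal inequality over models. Nor do we need a cone, a restricted eigenvalue constant or a case distinction on the size of the small coefficients.

Section 2 states the theorem and a deterministic result that implies it. Section 3 records the consequence for the adaptive group Lasso. Section 4 contains concluding remarks, and the proofs are in Section 5.

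\section{Selection properties of the group Lasso}

Write $\|\cdot\|$ for the Euclidean norm. For $\lambda>0$, let $\hb$ be any minimizer of
\begin{equation}\label{GL}
\frac12\|Y-Xb\|^2+\lambda\sum_{k=1}^p\sqrt{d_k}\,\|b_k\| .
\end{equation}
For a set $A$ of groups, $|A|$ is the number of groups in $A$ and $X_A=(X_k,k\in A)$. The vector $v_A$ is obtained from $v$ by setting the groups outside $A$ to zero.

Let $S=\{1,\dots,q\}$ index the important groups and let $A_0=\{q+1,\dots,p\}$. The generalized sparsity condition (GSC) is
\begin{equation}\label{GSC}
\sum_{k\in A_0}\|\beta_k\|\le\eta_1 ,
\end{equation}
and we put $\eta_2=\max_{A\subset A_0}\|X\beta_A\|$. The sparse Riesz condition (SRC) with rank $q^*\le p$ and bounds $0<c_*<c^*<\infty$ is
\begin{equation}\label{SRC}
nc_*\|v_A\|^2\le\|Xv_A\|^2\le nc^*\|v_A\|^2\qquad\text{for all $v$ and all $A$ with $|A|\le q^*$.}
\end{equation}
Requiring this only for $|A|=q^*$ is equivalent.

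Let $\hat A=\{k:\hb_k\ne0\}$, and let $\hat P$ be the orthogonal projection onto the column space of $X_{\hat A}$. The selected model is assessed by
\[
\hat q=|\hat A|,\qquad \tilde\omega=\|(I-\hat P)X\beta\|,\qquad
\zeta_2^2=\sum_{k\in S\setminus\hat A}\|\beta_k\|^2 .
\]
We keep the notation of Wei and Huang (2010): $d_a=\max_kd_k$, $d_b=\min_kd_k$, $d=d_a/d_b$, $N_d=\sum_kd_k$, $\bar c=c^*/c_*$,
\[
r_1^2=\frac{nc^*\sqrt{d_a}\,\eta_1}{\lambda d_bq},\qquad
r_2^2=\frac{nc^*\eta_2^2}{\lambda^2d_bq},\qquad
B_1^2=\frac{\lambda^2d_b^2q}{nc^*},
\]
and
\begin{align*}
M_1&=2+4r_1^2+4\sqrt{d\bar c}\,r_2+4d\bar c,\\
M_2&=\tfrac23\Bigl(1+4r_1^2+2d\bar c+4\sqrt{2d}\,(1+\sqrt{\bar c})\sqrt{\bar c}\,r_2+\tfrac{16}3d\bar c^2\Bigr),\\
M_3&=\tfrac23\Bigl(1+4r_1^2+4\sqrt{d\bar c}\,(1+2\sqrt{1+\bar c})\,r_2+3r_2^2+\tfrac23d\bar c(7+4\bar c)\Bigr).
\end{align*}
Take $c_0\ge0$ and $a_n\ge0$ such that $pd_a/(N_d\vee a_n)^{1+c_0}\to0$. With $\inf\varnothing=\infty$, set
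\[
\lambda_0=\inf\{\lambda:M_1(\lambda)q+1\le q^*\},\qquad
\lambda_{n,p}=2\sigma\sqrt{8(1+c_0)d_ad^2q^*\bar c\,nc^*\log(N_d\vee a_n)} .
\]
The assumption on the noise is the following.
\begin{enumerate}
\item[(C1)] $\varepsilon\sim N(0,\sigma^2I_n)$.
\end{enumerate}

\begin{theorem}[Wei and Huang (2010), Theorem 2.1]\label{main}
Let $q\ge1$ and $\lambda\ge\max\{\lambda_0,\lambda_{n,p}\}$. Under \textup{(C1)}, the GSC \eqref{GSC} and the SRC \eqref{SRC}, with probability tending to one,
\[
\hat q\le|\hat A\cup S|\le M_1q,\qquad
\tilde\omega^2\le M_2B_1^2,\qquad
\zeta_2^2\le\frac{M_3B_1^2}{nc_*}.
\]
\end{theorem}

We obtain this from a statement with no randomness in it. Define
\begin{equation}\label{Delta}
\tau=\lambda\sqrt{\frac{d_b}{nc^*}},\qquad
\rho=\lambda\sqrt{\frac{d_aq}{nc_*}},\qquad
\Delta^2=\rho^2+\rho\eta_2+\lambda\sqrt{d_a}\,\eta_1 .
\end{equation}
The reason for this choice of $\Delta$ is the identity $M_1q=2q+4\Delta^2/\tau^2$.

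\begin{theorem}\label{det}
Let $q\ge1$, and let the GSC \eqref{GSC} and the SRC \eqref{SRC} hold. Suppose that
\begin{equation}\label{hyp}
q^*-q\ge4\Delta^2/\tau^2\qquad\text{and}\qquad
\|X_k'\varepsilon\|\le0.1\,\lambda\sqrt{d_k}\quad\text{for all }k .
\end{equation}
Then every minimizer $\hb$ of \eqref{GL} satisfies
\[
\|X(\hb-\beta)\|^2\le2.31\Delta^2,\qquad
\sqrt{nc_*}\,\|\hb_S-\beta_S\|\le\rho+\eta_2+1.1\Delta,\qquad
\hat q\le3\Delta^2/\tau^2 .
\]
\end{theorem}

\begin{remark}\label{stronger}
Our proof gives more than Theorem \ref{main} asserts. The level $\lambda_{n,p}$ can be lowered to
\begin{equation}\label{lamstar}
\lambda_*=10\sigma\sqrt{2(1+c_0)nc^*\log(N_d\vee a_n)},
\end{equation}
which is free of the factor $d_ad^2q^*\bar c$, and $B_1^2$ can be replaced by $B_1^2/d_b$. The conclusions hold simultaneously for all $\lambda\ge\max\{\lambda_0,\lambda_*\}$ and all minimizers, with probability at least $1-N_d/(N_d\vee a_n)^{1+c_0}$.
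\end{remark}

\begin{corollary}\label{rate}
Assume \textup{(C1)}, $q\ge1$, $\eta_1=0$ and the SRC with $q^*\ge(1+4d\bar c)q$. Let $\sigma$, $d_a$, $c^*$ and $1/c_*$ stay bounded as $p\to\infty$, and take $\lambda=\lambda_*$ with $a_n=0$ and a fixed $c_0>0$. Then, for some constant $C$, with probability tending to one,
\[
\|\hb-\beta\|\le C\sqrt{q\log(N_d)/n}.
\]
\end{corollary}

The lower penalty level matters here: with $\lambda_{n,p}$ in place of $\lambda_*$, the bound would carry an extra factor $\sqrt{q^*}$.

\section{Consequences for the adaptive group Lasso}

For completeness, we also recover the selection consistency result of Wei and Huang (2010, Theorem 3.1). Its proof is the usual primal--dual construction (see Wainwright (2009)), for which we claim no novelty. Nothing in Section 2 depends on it.

Let $\eta_1=0$, let $\sigma$ be bounded, and let $\theta_b=\min_{k\in S}\|\beta_k\|>0$. Given an initial estimator $\tilde\beta$, let $\hb^*$ minimize
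\begin{equation}\label{AGL}
\frac12\|Y-Xb\|^2+\tilde\lambda\sum_{k=1}^p\sqrt{d_k}\,\frac{\|b_k\|}{\|\tilde\beta_k\|},
\end{equation}
where $b_k=0$ is imposed if $\tilde\beta_k=0$. Consider the following conditions.
\begin{enumerate}
\item[(C2)] $r_n\max_{k\in A_0}\|\tilde\beta_k\|=O_p(1)$, and $P(\min_{k\in S}\|\tilde\beta_k\|>\xi_b\theta_b)\to1$ for a constant $\xi_b>0$.
\item[(C3)] Each of the following tends to zero:
\[
\frac{\sqrt{d_a\log(2q)}}{\sqrt n\,\theta_b},\qquad
\frac{\tilde\lambda\sqrt{d_aq}}{n\theta_b^2},\qquad
\frac{\sqrt{n\log(2(p-q))}}{\tilde\lambda r_n},\qquad
\frac{\sqrt{d_aq}}{r_n\theta_b}.
\]
\item[(C4)] The eigenvalues of $X_S'X_S/n$ are bounded away from zero, and the columns of $X$ have norm $O(\sqrt n)$, uniformly.
\end{enumerate}
When $q\ge2$ and $p-q\ge2$, our (C3) follows from the condition of the same name in Wei and Huang (2010). The bound on the columns is left implicit there; it follows from the SRC when $c^*$ is bounded.

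\begin{theorem}\label{adaptive}
If $\eta_1=0$ and \textup{(C1)--(C4)} hold, then $P(\{k:\hb^*_k\ne0\}=S)\to1$.
\end{theorem}

In the setting of Corollary \ref{rate}, take $\tilde\beta=\hb$ and $r_n=\sqrt{n/(q\log N_d)}$. The SRC gives (C4). The last limit in (C3) gives $r_n\theta_b\to\infty$, so (C2) holds with $\xi_b=1/2$. The two-stage procedure is therefore selection consistent under (C3).

\section{Concluding remarks}

The proof of Theorem \ref{det} applies the SRC only to sets that have at most $q^*$ groups by construction. This is why the size of the selected model need not be known in advance. Normality serves only to verify the second condition in \eqref{hyp}, so the argument extends to sub-Gaussian noise. We have not optimized the factor $0.1$. In particular, when every $d_k=1$, our $\lambda_*$ is five times the level in the Lasso theorem of Zhang and Huang (2008), so we do not recover the constant in their penalty level.

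\section{Proofs}

\begin{proof}[Proof of Theorem \ref{det}]
Put $\lambda_k=\lambda\sqrt{d_k}$ and
\[
x=\|X(\hb-\beta)\|,\qquad
y=\sqrt{nc_*}\,\|\hb_S-\beta_S\|,\qquad
t=\sum_{k\in A_0}\lambda_k\|\hb_k\| .
\]
Steps 1 and 2 give two inequalities between these numbers. Step 3 solves them, and Step 4 counts the selected groups.

\medskip\noindent\textit{Step} 1. By the KKT conditions, $X_k'(Y-X\hb)$ has norm at most $\lambda_k$, and it equals $\lambda_k\hb_k/\|\hb_k\|$ when $\hb_k\ne0$. Subtracting $X_k'\varepsilon$ and using \eqref{hyp}, we see that $g_k=X_k'X(\beta-\hb)$ satisfies
\begin{equation}\label{kkt}
\|g_k\|\le1.1\lambda_k,\qquad g_k'\hb_k\ge0.9\lambda_k\|\hb_k\| .
\end{equation}
Hence
\[
x^2=\sum_{k=1}^pg_k'(\beta_k-\hb_k)
\le1.1\sum_{k\in S}\lambda_k\|\beta_k-\hb_k\|+1.1\sum_{k\in A_0}\lambda_k\|\beta_k\|-0.9t .
\]
The Cauchy--Schwarz inequality bounds the sum over $S$ by $\rho y$, and the GSC bounds the sum over $A_0$ by $\lambda\sqrt{d_a}\,\eta_1$. Thus
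\begin{equation}\label{one}
x^2+0.9t\le1.1\bigl(\rho y+\lambda\sqrt{d_a}\,\eta_1\bigr).
\end{equation}

\medskip\noindent\textit{Step} 2. Let $u=\hb-\beta_S$, so that $\|Xu\|\le x+\eta_2$ and $u_k=\hb_k$ for $k\in A_0$. List $A_0$ in decreasing order of $\|u_k\|$ and cut the list into blocks $T_1,T_2,\dots$ of $m=q^*-q$ groups, the last possibly shorter. For $j\ge2$, each $\|u_k\|$ with $k\in T_j$ is at most the average of these norms over $T_{j-1}$. So $\|u_{T_j}\|\le m^{-1/2}\sum_{k\in T_{j-1}}\|\hb_k\|$, and the upper bound in the SRC gives
\[
\sum_{j\ge2}\|Xu_{T_j}\|\le\sqrt{\frac{nc^*}{m}}\sum_{k\in A_0}\|\hb_k\|\le\frac{t}{\tau\sqrt m}\le\frac t{2\Delta}.
\]
The lower bound in the SRC, applied to $S\cup T_1$, now gives
\begin{equation}\label{two}
y\le\|Xu_{S\cup T_1}\|\le\|Xu\|+\sum_{j\ge2}\|Xu_{T_j}\|\le x+\eta_2+\frac t{2\Delta}.
\end{equation}

\medskip\noindent\textit{Step} 3. Let $w=y-\rho-\eta_2$. By the definition of $\Delta$, inequalities \eqref{one} and \eqref{two} read
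\begin{equation}\label{pair}
x^2+0.9t\le1.1(\rho w+\Delta^2),\qquad w+\rho\le x+\frac t{2\Delta}.
\end{equation}
Multiply the second by $1.8\Delta$, use $(x-0.9\Delta)^2\ge0$, and then apply the first:
\[
1.8\Delta(w+\rho)\le0.81\Delta^2+x^2+0.9t\le1.91\Delta^2+1.1\rho w .
\]
Therefore
\[
(1.8\Delta-1.1\rho)\,w\le\Delta(1.91\Delta-1.8\rho)\le1.1\Delta\,(1.8\Delta-1.1\rho).
\]
Since $0<\rho\le\Delta$, we get $w\le1.1\Delta$, which is the bound on $y$. The first inequality in \eqref{pair} then gives $x^2\le1.1(1.1+1)\Delta^2=2.31\Delta^2$.

\medskip\noindent\textit{Step} 4. Choose $J\subset\hat A$ with $|J|=\min\{\hat q,q^*\}$. By \eqref{kkt}, $\|g_k\|\ge0.9\lambda\sqrt{d_b}$ for $k\in J$. By the SRC, $X_J'$ has operator norm at most $\sqrt{nc^*}$. Hence
\[
0.81\lambda^2d_b|J|\le\|X_J'X(\beta-\hb)\|^2\le nc^*x^2\le2.31\,nc^*\Delta^2 .
\]
It follows that $|J|\le3\Delta^2/\tau^2<q^*$, and so $|J|=\hat q$.
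\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{stronger}]
Let $B^2=q\tau^2=B_1^2/d_b\le B_1^2$ and $s=\sqrt{d\bar c}$. From the definitions,
\[
\rho=sB,\qquad\eta_2=r_2B,\qquad\lambda\sqrt{d_a}\,\eta_1=r_1^2B^2,\qquad
\Delta^2=(s^2+sr_2+r_1^2)B^2 .
\]
Since $\bar c\ge1$, comparing coefficients shows that
\[
M_2\ge\tfrac23(4s^2+4sr_2+4r_1^2),\qquad
M_3\ge\tfrac23(7s^2+10sr_2+4r_1^2+3r_2^2).
\]
Thus
\begin{equation}\label{const}
M_1q=2q+4\Delta^2/\tau^2,\qquad
M_2B^2\ge\tfrac83\Delta^2,\qquad
M_3B^2\ge\tfrac83\Delta^2+2(\rho+\eta_2)^2 .
\end{equation}

The function $M_1(\lambda)$ is continuous and non-increasing, so $\lambda\ge\lambda_0$ implies $q^*\ge M_1q+1$. This gives the first condition in \eqref{hyp}. It also gives $q^*\ge7$, whence $\lambda_{n,p}^2/\lambda_*^2\ge32\cdot7/200>1$. We may therefore assume only that $\lambda\ge\max\{\lambda_0,\lambda_*\}$.

By the SRC, each of the $N_d$ coordinates of $X'\varepsilon$ is centered normal with variance at most $\sigma^2nc^*$. A standard normal $Z$ satisfies $P(|Z|>z)\le e^{-z^2/2}$, so
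\begin{equation}\label{noise}
P\bigl(\|X'\varepsilon\|_\infty>0.1\lambda_*\bigr)
\le N_d\exp\Bigl(-\frac{\lambda_*^2}{200\sigma^2nc^*}\Bigr)
=\frac{N_d}{(N_d\vee a_n)^{1+c_0}} .
\end{equation}
This tends to zero because $N_d\le pd_a$. Outside this event, the second condition in \eqref{hyp} holds for all $\lambda\ge\lambda_*$.

Now apply Theorem \ref{det} and \eqref{const}. The vector $X\hb$ lies in the range of $\hat P$, and $\hb_k=0$ on $S\setminus\hat A$. Therefore
\begin{align*}
|\hat A\cup S|&\le q+3\Delta^2/\tau^2\le M_1q,\\
\tilde\omega^2&\le\|X(\hb-\beta)\|^2\le2.31\Delta^2\le M_2B^2,\\
nc_*\zeta_2^2&\le nc_*\|\hb_S-\beta_S\|^2\le2(\rho+\eta_2)^2+2.42\Delta^2\le M_3B^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Here $\eta_2=0$, $\Delta=\rho$ and $\Delta^2/\tau^2=d\bar cq$. By \eqref{noise}, Theorem \ref{det} applies with probability at least $1-N_d^{-c_0}$. Then $\hb-\beta$ has at most $q+3d\bar cq\le q^*$ non-zero groups, and the SRC gives $nc_*\|\hb-\beta\|^2\le2.31\rho^2$. It remains to substitute \eqref{lamstar} into $\rho$.
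\end{proof}

\begin{proof}[Proof of Theorem \ref{adaptive}]
Let $Z_k\in\mathbb R^{d_k}$, $k=1,\dots,K$, be centered Gaussian vectors whose coordinates have variance at most $v$. Jensen's inequality gives $E\exp\{\|Z_k\|^2/(4vd_k)\}\le\sqrt2$, so a union bound yields
\begin{equation}\label{gmax}
\max_k\|Z_k\|/\sqrt{d_k}=O_p\bigl(\sqrt{v\log(2K)}\bigr).
\end{equation}

Let $b$ minimize \eqref{AGL} among the vectors supported on $S$, and identify such vectors with their subvectors on $S$. Put $G=X_S'X_S$ and $h=X_S'(Y-X_Sb)$. The KKT conditions and (C2) give $\|h\|=O_p(\tilde\lambda\sqrt{d_aq}/\theta_b)$. Since $b-\beta_S=G^{-1}(X_S'\varepsilon-h)$, it follows from \eqref{gmax}, (C4) and (C3) that
\[
\max_{k\in S}\|b_k-\beta_k\|=O_p\bigl(\sqrt{d_a\log(2q)/n}+\|h\|/n\bigr)=o_p(\theta_b).
\]
Similarly, $Y-X_Sb=(I-X_SG^{-1}X_S')\varepsilon+X_SG^{-1}h$ gives
\[
\max_{k\in A_0}\frac{\|X_k'(Y-X_Sb)\|}{\sqrt{d_k}}
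=O_p\bigl(\sqrt{n\log(2(p-q))}+\|h\|\bigr)=o_p(\tilde\lambda r_n).
\]
By (C2), with probability tending to one, $b_k\ne0$ for all $k\in S$ and $\|X_k'(Y-X_Sb)\|<\tilde\lambda\sqrt{d_k}/\|\tilde\beta_k\|$ for all $k\in A_0$. On this event, $b$ satisfies the KKT conditions for \eqref{AGL}. All minimizers have the same residual, so the strict inequalities force each of them to vanish on $A_0$. Since $X_S$ has full column rank, $\hb^*=b$.
\end{proof}

\end{document}
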